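\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[A short proof for 1D dynamical conductances]
{A short proof of the invariance principle for one-dimensional dynamical random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Biskup's quenched invariance principle for the variable-speed random walk on $\Z$ among space-time ergodic conductances with finite first positive and negative moments. The gradient of the parabolic coordinate is obtained from a single orthogonal projection, and Kato's inequality makes it non-negative. The resulting monotonicity reduces the uniform sublinearity of the corrector to the ergodic theorem. The proof uses no dual random walk, no regularization and no regularity theory.
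\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of a theorem of Biskup~\cite{B18} on the diffusive limit of a one-dimensional random walk whose jump rates fluctuate in space and time. We describe the model and state the theorem first, and discuss the existing proofs afterwards.

At each time $t\in\R$, each edge $e=(x,x+1)$ of $\Z$ carries a \emph{conductance} $a_t(x,x+1)=a_t(x+1,x)\in(0,\infty)$. The walk $X=\{X_t\colon t\ge0\}$ is the Markov chain with time-dependent generator
\begin{equation}
L_tf(x):=\sum_{z=\pm1}a_t(x,x+z)\bigl[f(x+z)-f(x)\bigr].
\end{equation}
The conductances are random variables on a probability space $(\Omega,\mathcal F,\PP)$, with expectation $\E$, and they satisfy:

\begin{assumption}
\label{ass}
Each $a_t(e)$ is jointly measurable in $(t,\omega)$ and locally integrable in $t$. There are maps $\tau_{t,x}\colon\Omega\to\Omega$, for $(t,x)\in\R\times\Z$, under which $\PP$ is invariant and ergodic and for which
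\[
a_s(y,y+1)\circ\tau_{t,x}=a_{s+t}(x+y,x+y+1).
\]
\end{assumption}

To construct $X$, fix the conductances and attach to the edges $(x,x+1)$ independent Poisson clocks $N_x$ of intensity $a_t(x,x+1)\,\dd t$. The walk crosses an adjacent edge whenever the clock of that edge rings. We write $P^x_a$ for its law when started from $x$, and $E^x_a$ for the expectation.

This rule defines $X$ for all times. Indeed, the clock $N_x$ is silent during $[0,T]$ with probability $q\circ\tau_{0,x}$, where $q:=\exp\{-\int_0^Ta_s(0,1)\,\dd s\}>0$. By Poincar\'e recurrence, these probabilities $\PP$-a.s.\ have an infinite sum in both directions. By the Borel--Cantelli lemma, the silent edges then cut $\Z$ into finite intervals. Each interval sees finitely many rings, and each ring swaps the walkers at two neighboring sites. So the map from starting points to positions at time $t$ is a bijection of $\Z$, which also gives
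\begin{equation}
\label{E:doubly}
\sum_{x\in\Z}P^x_a(X_t=0)=1,\qquad t\ge0.
\end{equation}

The result to be proved is Theorem~1.2 of \cite{B18}:

\begin{theorem}[Quenched invariance principle]
\label{thm-main}
Let Assumption~\ref{ass} hold and suppose that
\begin{equation}
\label{E:moments}
\E\bigl[a_0(0,1)\bigr]<\infty\quad\text{and}\quad\E\bigl[a_0(0,1)^{-1}\bigr]<\infty.
\end{equation}
Then there is $\sigma\in(0,\infty)$ such that, for $\PP$-a.e.\ environment $a$ and every $T>0$, the law of $X^{(n)}_t:=n^{-1/2}X_{nt}$ under $P^0_a$ converges weakly on the Skorohod space $\mathcal D[0,T]$, as $n\to\infty$, to that of a centered Brownian motion with variance $\sigma^2t$.
\end{theorem}

Deuschel and Slowik~\cite{DS16} reached this conclusion assuming finite moments of orders $p$ and $-q$, where $p>1$, $q\ge1$ and $\frac1{p-1}(1+\frac1q)<1$. Like the work of Andres, Chiarini, Deuschel and Slowik~\cite{ACDS18} in dimensions $d\ge2$, their proof relies on Moser iteration. Biskup~\cite{B18} lowered the requirement to \eqref{E:moments} and showed that neither condition can be dropped in general. His proof is built on a dual random walk that runs backwards in time. Biskup and Pan~\cite{BP23} adapted that proof to bounded conductances that may vanish, a case we do not treat. We know of no proof of Theorem~\ref{thm-main} that avoids the dual walk.

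\section{Remarks and outline}

All of these proofs, and ours, look for a \emph{parabolic coordinate} $\psi(t,x)$ that makes $\psi(t,X_t)$ a martingale. One has to construct $\psi$, and then show that the \emph{corrector} $\psi(t,x)-x$ is negligible on the diffusive scale. We make one remark on each task.

In \cite{B18}, the gradient $\varphi$ of $\psi$ is the invariant density of the environment seen from the dual walk. It arises as a weak limit of resolvents, which are controlled through a further truncation. In \cite{ACDS18}, $\psi$ comes from a regularized equation solved by the Lax--Milgram lemma. Here we project the inverse conductance onto the space of all stationary solutions. A two-line computation shows that the projection is not zero, and Kato's inequality shows that its absolute value is again a solution.

To bound the corrector, \cite{B18} uses a representation by the dual walk, tail estimates and a central limit theorem for that walk, and finally a ``good grid'' argument. Here we note that a local spatial average of $\psi$ moves only through the difference of two fluxes, which cancel to leading order by the ergodic theorem. As $\psi$ is monotone in $x$, it is trapped between two such averages.

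Several ingredients are borrowed. The equation for $\varphi$, the weighted $L^2$-space, the formula that recovers $\psi$ from $\varphi$ and the fact that $\psi$ is monotone all appear in \cite{B18}. Section~\ref{sec-homog} is the standard argument, in much the form given there. Averaging against a tent function, and the argument for Lemma~\ref{lem-space}, are from \cite[Section~3.1]{DS16}, where they yield an $\ell^1$-bound that is then fed into Moser iteration. The test functions of Section~\ref{sec-coord} are used in \cite{ACDS18}. The projection is in the spirit of Lions' treatment of parabolic equations~\cite{L61}, and the inequality \eqref{E:kato} is the lattice form of Kato's~\cite{K72}. What is new, as far as we know, is the construction in Proposition~\ref{prop-phi} and the use of monotonicity in place of both Moser iteration and the analysis of the dual walk.

Apart from textbook facts we quote two classical theorems, each stated where it is used: the martingale functional central limit theorem and the pointwise ergodic theorem for boxes. Section~\ref{sec-homog} reduces Theorem~\ref{thm-main} to the two tasks above. These are carried out in Sections~\ref{sec-coord} and~\ref{sec-sub}.

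\section{Homogenization argument}
\label{sec-homog}

Assumption~\ref{ass} and \eqref{E:moments} are in force from now on. Changing $t\mapsto a_t(e)$ on a Lebesgue-null set does not affect the walk. Passing to the law of the conductances, we may thus take $\Omega$ to be the Polish space $L^1_{\rm loc}(\R)^{\Z}$, on which the shifts form a jointly continuous group action. Invariance and ergodicity are inherited. In particular, a function that is a.s.\ unchanged by each shift is a.s.\ constant. For a function $f$ on $\Omega$ we write
\[
f_t(x):=f\circ\tau_{t,x}.
\]
Set $b:=\limsup_{k\to\infty}k\int_0^{1/k}a_s(0,1)\,\dd s$. Then $b_t(x)=a_t(x,x+1)$ for a.e.~$t$, and so, by Fubini's theorem and stationarity, $b$ has the law of the original variable $a_0(0,1)$.

We begin with a well-known lemma, whose proof is included for completeness.

\begin{lemma}[Environment seen from the walk]
\label{lem-particle}
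Let $f\in L^1(\PP)$. Then $\E E^0_a[f_t(X_t)]=\E f$ for each $t\ge0$ and, for $\PP$-a.e.~$a$,
\begin{equation}
\label{E:particle}
\lim_{t\to\infty}\frac1t\int_0^tf_s(X_s)\,\dd s=\E f,\qquad P^0_a\text{-a.s.}
\end{equation}
\end{lemma}

\begin{proof}
A spatial shift of the environment and \eqref{E:doubly} give
\[
\E E^0_a\bigl[f_t(X_t)\bigr]=\sum_y\E\bigl[P^0_a(X_t=y)f_t(y)\bigr]=\sum_y\E\bigl[P^{-y}_a(X_t=0)f_t(0)\bigr]=\E f.
\]
So the Markov process $\omega_t:=\tau_{t,X_t}a$ is stationary under the joint law of $(a,X)$. By Birkhoff's theorem, the limit $F$ in \eqref{E:particle} exists a.s., has mean $\E f$, and is a shift-invariant function of the path $t\mapsto\omega_t$.

Let $h(a):=E^0_aF$. By the Markov property, $h(\omega_t)$ is the conditional expectation of $F$ given $a$ and $\{X_s\colon s\le t\}$. Hence $h(\omega_t)\to F$ in $L^1$. But $\|h(\omega_t)-F\|_1$ does not depend on $t$ by stationarity, so $h(\omega_t)=F=h(\omega_0)$ a.s.\ for each $t$. As the conductances are positive, $P^0_a(X_t=x)>0$ for all $t>0$ and $x\in\Z$. Therefore $h\circ\tau_{t,x}=h$ a.s.\ for all such $(t,x)$. These shifts generate the whole group, so $h$ and $F$ are a.s.\ equal to the constant $\E f$.
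\end{proof}

The first of the two main claims is:

\begin{theorem}[Parabolic coordinates]
\label{thm-psi}
There are a function $\varphi\ge0$ on $\Omega$, with $\E\varphi=1$ and $\E(b\varphi^2)<\infty$, and a random function $\psi\colon[0,\infty)\times\Z\to\R$, with $\psi(0,0)=0$, such that the following holds $\PP$-a.s. Each $t\mapsto\psi(t,x)$ is locally absolutely continuous, each $x\mapsto\psi(t,x)$ is non-decreasing and, for a.e.~$t$ and all $x$,
\begin{equation}
\label{E:psi}
\psi(t,x+1)-\psi(t,x)=\varphi_t(x)\quad\text{and}\quad\partial_t\psi(t,x)+L_t\psi(t,x)=0.
\end{equation}
\end{theorem}

This already gives an invariance principle for the deformed walk.

\begin{corollary}
\label{cor-M}
Let $M_t:=\psi(t,X_t)$ and $\sigma^2:=2\E(b\varphi^2)\in(0,\infty)$. For $\PP$-a.e.~$a$, the processes $M^{(n)}_t:=n^{-1/2}M_{nt}$ converge in law under $P^0_a$, on every $\mathcal D[0,T]$, to Brownian motion with variance $\sigma^2t$.
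\end{corollary}

\begin{proof}
We use the martingale functional central limit theorem \cite{R80}, \cite[Theorem~5.1(a)]{H82}. It gives the stated convergence for square-integrable c\`adl\`ag martingales $M^{(n)}$ started at zero, provided that for all $t,\epsilon>0$ the following hold in probability: $\langle M^{(n)}\rangle_t\to\sigma^2t$, and the compensator at time $t$ of the sum of the squares of the jumps of size above $\epsilon$ tends to zero.

The rings a.s.\ avoid the null set of times where \eqref{E:psi} fails. So a ring of $N_x$ at time $s$ changes $M$ by
\[
\xi(s,x):=\varphi_s(x)\bigl(1_{\{X_{s-}=x\}}-1_{\{X_{s-}=x+1\}}\bigr).
\]
Between jumps, $M$ has derivative $-L_s\psi(s,X_s)=-\sum_x\xi(s,x)b_s(x)$. Thus
\begin{equation}
M_t=\sum_{x\in\Z}\int_{(0,t]}\xi(s,x)\bigl[N_x(\dd s)-b_s(x)\,\dd s\bigr].
\end{equation}
For $r\ge0$ let $\theta^r:=b\varphi^21_{\{\varphi>r\}}$. The sum of the squares of the jumps of $M$ of size above $r$ has compensator
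\[
V^r_t:=\int_0^t\bigl[\theta^r_s(X_s)+\theta^r_s(X_s-1)\bigr]\dd s.
\]
Lemma~\ref{lem-particle} gives $\E E^0_aV^0_t=\sigma^2t<\infty$. Hence, for $\PP$-a.e.~$a$, $M$ is a square-integrable martingale with $\langle M\rangle=V^0$. The same lemma shows that a.s.\ $n^{-1}V^r_{nt}\to2t\,\E\theta^r$ for all integers $r\ge0$ and all $t>0$. The case $r=0$ is the first condition. The second follows because $V^{\epsilon\sqrt n}\le V^r$ for large $n$, and $\E\theta^r\to0$ as $r\to\infty$.
\end{proof}

The second main claim is that the deformation is small.

\begin{theorem}[Sublinearity of the corrector]
\label{thm-sub}
The function $\psi$ constructed for Theorem~\ref{thm-psi} satisfies, $\PP$-a.s.\ and for every $K>0$,
\begin{equation}
\lim_{n\to\infty}\ \frac1{\sqrt n}\ \sup_{0\le t\le Kn}\ \max_{|x|\le K\sqrt n}\bigl|\psi(t,x)-x\bigr|=0.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main} from Theorems~\ref{thm-psi} and~\ref{thm-sub}]
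Fix an environment for which the preceding statements hold, and let $K\ge T$. For large $n$, Theorem~\ref{thm-sub} gives $\pm\psi(t,\pm\lfloor K\sqrt n\rfloor)>K\sqrt n/2$ for all $t\le nT$. Consider the event $\{\sup_{t\le T}|M^{(n)}_t|\le K/2\}$. On this event, the monotonicity of $\psi$ forces $|X_t|\le K\sqrt n$ for all $t\le nT$, and so Theorem~\ref{thm-sub} bounds $\sup_{t\le T}|X^{(n)}_t-M^{(n)}_t|$ by a quantity that tends to zero. By Corollary~\ref{cor-M}, the probability of the event tends to one as $n\to\infty$ and then $K\to\infty$. Thus $X^{(n)}-M^{(n)}\to0$ uniformly on $[0,T]$ in $P^0_a$-probability, and $X^{(n)}$ has the same limit law as $M^{(n)}$.
\end{proof}

\section{Parabolic coordinates}
\label{sec-coord}

Taking the spatial gradient of the second equation in \eqref{E:psi} shows that $\varphi$ should solve $\partial_t\varphi=-\Delta(b\varphi)$. We will solve this equation on $\Omega$ and then integrate it. Here
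\[
\Delta u:=u\circ\tau_{0,1}+u\circ\tau_{0,-1}-2u.
\]
By stationarity, $\E\Delta u=0$ and $\E(f\Delta u)=\E(u\Delta f)$ for integrable $u$ and bounded $f$. As for the time derivative, given $u,v\in L^1(\PP)$ we write $Du=v$ if, for each $t\in\R$,
\begin{equation}
\label{E:D}
u\circ\tau_{t,0}=u+\int_0^tv\circ\tau_{s,0}\,\dd s,\qquad\PP\text{-a.s.}
\end{equation}
This determines $v$ a.s., and $D$ commutes with $\Delta$. Let $\CC$ be the linear space of bounded $f$ for which $Df$ exists and is bounded. The usual rules of calculus apply:

\begin{lemma}
\label{lem-calc}
Let $u,v\in L^1(\PP)$.
\begin{enumerate}
\item If $Du=v$, then $\E v=0$ and $D|u|=\sgn(u)v$.
\item $Du=v$ if and only if $\E(uDf)=-\E(vf)$ for all $f\in\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $Du=v$. Taking expectations in \eqref{E:D} gives $\E v=0$. The right-hand side of \eqref{E:D} is a.s.\ locally absolutely continuous in $t$ and, by Fubini's theorem, it a.s.\ equals the left-hand side for a.e.~$t$. The chain and product rules for absolutely continuous functions thus give $D|u|=\sgn(u)v$ and $D(uf)=vf+uDf$ for $f\in\CC$. The last expression has mean zero, which is the ``only if'' part of~(2).

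For the converse, take a bounded $g$ and set $f:=\int_0^tg\circ\tau_{-s,0}\,\dd s$. Then $f\in\CC$ with $Df=g-g\circ\tau_{-t,0}$. By stationarity, the identity $\E(uDf)=-\E(vf)$ says that the two sides of \eqref{E:D} have the same integral against $g$. As $g$ is arbitrary, \eqref{E:D} follows.
\end{proof}

We now come to the main step.

\begin{proposition}
\label{prop-phi}
There is $\varphi\ge0$ with $\E\varphi=1$, $\E(b\varphi^2)<\infty$, $b\varphi\in L^1(\PP)$ and
\begin{equation}
\label{E:phi}
D\varphi=-\Delta(b\varphi).
\end{equation}
\end{proposition}

\begin{proof}
Let $\HH$ be the Hilbert space $L^2(b\,\dd\PP)$, with inner product $\langle u,v\rangle:=\E(buv)$ and norm $\|\cdot\|$. The conditions \eqref{E:moments} say exactly that $1$ and $b^{-1}$ belong to $\HH$. Consequently, $u$ and $bu$ are integrable for every $u\in\HH$, and
\[
W:=\bigl\{\Delta f-b^{-1}Df\colon f\in\CC\bigr\}
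\]
is a linear subspace of $\HH$. Since $\langle u,\Delta f-b^{-1}Df\rangle=\E(f\Delta(bu))-\E(uDf)$, Lemma~\ref{lem-calc}(2) shows that $W^\perp$ is precisely the set of solutions of \eqref{E:phi} in $\HH$. Let $u$ be the orthogonal projection of $b^{-1}$ onto $W^\perp$.

\smallskip\noindent
\emph{Step 1: $u\ne0$.} For $f\in\CC$ we have
\[
\E(\Delta f\,Df)=-\E(f\,\Delta Df)=-\E(\Delta f\,Df),
\]
so this expectation vanishes. As $\E\Delta f=0$ as well, $b^{-1}(1+Df)$ and $\Delta f$ are orthogonal in $\HH$. Since $\|u\|$ is the distance from $b^{-1}$ to $W$, we get
\begin{equation}
\label{E:dist}
\|u\|^2=\inf_{f\in\CC}\Bigl\{\E\bigl[b^{-1}(1+Df)^2\bigr]+\E\bigl[b(\Delta f)^2\bigr]\Bigr\}\ge\frac1{\E b}>0.
\end{equation}
The lower bound is the Cauchy--Schwarz inequality applied to $\E(1+Df)=1$.

\smallskip\noindent
\emph{Step 2: $|u|$ is also a solution.} Put $w:=bu$, so that $Du=-\Delta w$ and $\sgn(u)=\sgn(w)$. By Lemma~\ref{lem-calc}(1),
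\begin{equation}
\label{E:kato}
\begin{aligned}
D|u|+\Delta\bigl(b|u|\bigr)&=\Delta|w|-\sgn(w)\Delta w\\
&=\sum_{z=\pm1}\bigl(|w\circ\tau_{0,z}|-\sgn(w)\,w\circ\tau_{0,z}\bigr)\ge0.
\end{aligned}
\end{equation}
The left-hand side has mean zero, so it vanishes a.s. The function $\varphi:=|u|/\E|u|$ therefore has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-psi}]
Take $\varphi$ from Proposition~\ref{prop-phi} and define the \emph{flux} $J:=b\varphi$, which is non-negative and integrable. With $\sum_{k=0}^{x-1}$ read as $-\sum_{k=x}^{-1}$ for $x<0$, set
\begin{equation}
\label{E:psi-def}
\psi(t,x):=\sum_{k=0}^{x-1}\varphi_0(k)-\int_0^t\bigl[J_s(x)-J_s(x-1)\bigr]\dd s.
\end{equation}
This is a.s.\ finite and locally absolutely continuous in $t$. By \eqref{E:phi}, for each $t$ and $x$,
\[
\psi(t,x+1)-\psi(t,x)=\varphi_0(x)-\int_0^t(\Delta J)_s(x)\,\dd s=\varphi_t(x),\qquad\PP\text{-a.s.}
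\]
By Fubini's theorem, this a.s.\ holds for a.e.~$t$ and all $x$. At such times we have $L_t\psi(t,x)=J_t(x)-J_t(x-1)$, which together with \eqref{E:psi-def} proves \eqref{E:psi}. Since $\varphi\ge0$, the map $x\mapsto\psi(t,x)$ is non-decreasing for a.e.~$t$, and so for every $t$ by continuity.
\end{proof}

\begin{remark}
Although we do not need this, the construction also identifies the variance. As $|u|\in W^\perp$, we have $\E|u|=\langle|u|,b^{-1}\rangle=\langle|u|,u\rangle\le\|u\|^2=\E u$. Hence $u\ge0$ and $\varphi=u/\|u\|^2$, so that $2/\sigma^2$ equals the infimum in \eqref{E:dist}. In particular, $2/\E(b^{-1})\le\sigma^2\le2\E b$. For related variational principles in uniformly parabolic homogenization, see Armstrong, Bordas and Mourrat~\cite{ABM18}.
\end{remark}

\section{Corrector sublinearity}
\label{sec-sub}

It remains to prove Theorem~\ref{thm-sub}. In terms of the integrated flux
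\[
H(t,x):=\int_0^t\sum_{k=0}^{x-1}J_s(k)\,\dd s,
\]
the definition \eqref{E:psi-def} reads
\begin{equation}
\label{E:psi-H}
\psi(t,x)=\psi(0,x)-\bigl[H(t,x+1)-2H(t,x)+H(t,x-1)\bigr].
\end{equation}
Both $\psi(0,\cdot)$ and $H$ are ergodic sums, and we start by recording their asymptotics.

\begin{lemma}
\label{lem-space}
$\PP$-a.s., $\psi(0,x)/x\to1$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, the limit in either direction is $\bar\varphi:=\E(\varphi\,|\,\mathcal I)$, where $\mathcal I$ is the $\sigma$-algebra of $\tau_{0,1}$-invariant events. By \eqref{E:phi}, we have $\varphi\circ\tau_{t,0}-\varphi=\Delta G$ for an integrable $G$, and $\E(\Delta G\,|\,\mathcal I)=0$. Since the shifts commute, this gives $\bar\varphi\circ\tau_{t,0}=\bar\varphi$ a.s. So $\bar\varphi$ is invariant under all shifts, and it thus equals $\E\varphi=1$.
\end{proof}

For $H$ we use the pointwise ergodic theorem for boxes. It states that if $I_n\subset\R$ and $\Lambda_n\subset\Z$ are increasing sequences of bounded intervals whose lengths tend to infinity, then for every $f\in L^1(\PP)$,
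\begin{equation}
\label{E:box}
\lim_{n\to\infty}\frac1{|I_n||\Lambda_n|}\int_{I_n}\sum_{x\in\Lambda_n}f_t(x)\,\dd t=\E f,\qquad\PP\text{-a.s.}
\end{equation}
This goes back to Tempelman~\cite{T72}. It is also a special case of \cite[Theorem~1.2]{L01}: the boxes $B_n:=I_n\times\Lambda_n$ form a F\o lner sequence in $\R\times\Z$, which is tempered because it is increasing and $|B_n-B_n|\le4|B_n|$.

\begin{lemma}
\label{lem-flux}
$\PP$-a.s.\ and for every $K>0$, we have $H(t,x)=tx\,\E J+o(n^{3/2})$ as $n\to\infty$, uniformly in $0\le t\le Kn$ and $|x|\le K\sqrt n$.
\end{lemma}

\begin{proof}
Let $H_n(s,y):=n^{-3/2}H(ns,\lfloor y\sqrt n\rfloor)$. By \eqref{E:box}, a.s.\ $H_n(s,y)\to sy\,\E J$ for all rational $s\ge0$ and $y$. As $J\ge0$, each $H_n$ is monotone in each variable on each of the quadrants $\{s\ge0,\ \pm y\ge0\}$. The limit is continuous, so comparison with the points of a fine rational grid makes the convergence uniform on compact sets.
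\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sub}]
Fix an environment for which Theorem~\ref{thm-psi} and both lemmas hold. Given $\delta\in(0,1)$, let $\ell:=\lceil\delta\sqrt n\rceil$ and consider the tent average
\[
\bar\psi(t,x):=\sum_{|k|<\ell}\frac{\ell-|k|}{\ell^2}\,\psi(t,x+k).
\]
The weights are positive and symmetric, and they add up to one. Summing by parts twice in \eqref{E:psi-H} gives
\begin{equation}
\bar\psi(t,x)=\bar\psi(0,x)-\frac{H(t,x+\ell)-2H(t,x)+H(t,x-\ell)}{\ell^2}.
\end{equation}
Now let $0\le t\le Kn$ and $|x|\le(K+1)\sqrt n$. By Lemma~\ref{lem-space}, the first term on the right is $x+o(\sqrt n)$. The second difference annihilates the linear function $x\mapsto tx\,\E J$, so by Lemma~\ref{lem-flux} the second term is $\ell^{-2}o(n^{3/2})=o(\sqrt n)$. Hence $\bar\psi(t,x)=x+o(\sqrt n)$, uniformly in this range.

Since $\psi(t,\cdot)$ is non-decreasing,
\begin{equation}
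\bar\psi(t,x-\ell)\le\psi(t,x)\le\bar\psi(t,x+\ell).
\end{equation}
It follows that $|\psi(t,x)-x|\le\delta\sqrt n+o(\sqrt n)$, uniformly in $0\le t\le Kn$ and $|x|\le K\sqrt n$. As $\delta$ is arbitrary, this proves Theorem~\ref{thm-sub}, and with it Theorem~\ref{thm-main}.
\end{proof}

\end{document}
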